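\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Om}{\Omega}
\newcommand{\dOm}{{\partial\Omega}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\Ek}{\mathcal{E}_{\kappa}}
\newcommand{\Ekg}{\mathcal{E}_{\kappa,\gamma}}
\newcommand{\Og}{O(3,\e_3)}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Local versus global minimizers]{Local versus global minimizers of a perturbed Dirichlet energy with a boundary penalization}
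\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet energy of $\Sp^2$-valued maps on $\Om\subset\RR^N$ with an easy-plane term in $\Om$ and an easy-axis term on $\dOm$. Di Fratta, Monteil and Slastikov proved that its global minimizers are smooth, lie in a meridian, are unique up to symmetry, and are radial in a ball. We extend these results beyond global minimizers. We first find the exact range of parameters in which constant states are minimizing. We then prove that, in any domain, a weak solution is a global minimizer if and only if it is stable, has no vortex, and has a vertical component of one sign on the boundary. Our main result is that in a ball of dimension $N\geqslant3$, for all values of the parameters, every local minimizer and every smooth stable solution is a global minimizer. Finally, we show that this is false in dimensions one and two, in ellipsoids arbitrarily close to a ball, and for general stable weak solutions.
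\end{abstract}

\maketitle

\section{Introduction}

A magnetic film or a nematic cell that relaxes towards equilibrium need not reach its ground state, because any local minimizer of the energy can trap it. A description of the ground states therefore accounts for the observed configurations only if metastable states can be excluded. For $\Sp^2$-valued order parameters there are several candidates for such states, among them walls, vortices, skyrmions and point defects.

In this paper we study this question for a model in which the bulk and the boundary favor orthogonal directions. The model describes nematic liquid crystals under weak anchoring and thin ferromagnetic films with perpendicular anisotropy \cite{DMuS}. Its ground states were analyzed by Di Fratta, Monteil and Slastikov \cite{DMS}. They obtain regularity and symmetry by comparing a minimizer with reflected copies of itself. These copies may be far from the original map, so the method is tied to global minimality.

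\subsection{The model}
Throughout, $\Om\subset\RR^N$ is a smooth bounded domain with outer normal $\n$, and $\kappa,\gamma\in[0,+\infty)$. For $\gamma>0$ we put $\beta=\gamma^{-2}$ and define on $H^1(\Om,\Sp^2)$
\[
\Ek(\m)=\int_\Om|\nabla\m|^2+\kappa^2m_3^2,\qquad
\Ekg(\m)=\Ek(\m)+\beta\int_\dOm(1-m_3^2).
\]
For $\gamma=0$ the admissible maps are those with trace $\e_3$ and those with trace $-\e_3$, and all boundary integrals are to be omitted. The energy is invariant under the group $\Og=\{\sigma\in O(3):\sigma\e_3=\pm\e_3\}$. A great circle is \emph{vertical} if it contains $\pm\e_3$, and its two closed halves joining $\e_3$ to $-\e_3$ are \emph{meridians}.

Let $Y=H^1\cap L^\infty(\Om)$ if $\gamma>0$, and $Y=H^1_0\cap L^\infty(\Om)$ if $\gamma=0$. Given an admissible $\m$, we set $\Lambda=|\nabla\m|^2+\kappa^2m_3^2$ and introduce two bilinear forms on $Y$:
\begin{align*}
a(f,g)&=\int_\Om(\nabla f\cdot\nabla g-\Lambda fg)+\beta\int_\dOm m_3^2fg,\\
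b(f,g)&=a(f,g)+\kappa^2\int_\Om fg-\beta\int_\dOm fg.
\end{align*}
We abbreviate $a(f)=a(f,f)$ and $b(f)=b(f,f)$. The map $\m$ is a \emph{critical point} if it solves the Euler--Lagrange equations weakly, that is,
\begin{equation}\label{eq:EL}
a(m_1,f)=a(m_2,f)=b(m_3,f)=0\qquad\text{for all }f\in Y.
\end{equation}
A critical point is \emph{stable} if its second variation is nonnegative:
\begin{equation}\label{eq:stable}
Q(\vv):=a(v_1)+a(v_2)+b(v_3)\geqslant0\qquad\text{for all }\vv\in Y^3\text{ with }\vv\cdot\m=0.
\end{equation}
A \emph{local minimizer} minimizes $\Ekg$ among the admissible maps in some $H^1$-neighborhood of itself. Local minimizers are stable critical points. None of these notions includes any regularity beyond $H^1$.

\subsection{Contributions of this paper}
Our starting point is the following description of the ground states.

\begin{theoremA}[{\cite[Theorems 2, 3 and 5]{DMS}}]
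The global minimizers of $\Ekg$ form a single orbit of $\Og$. This orbit contains a map $(\sin\varphi,0,\cos\varphi)$ with $\varphi\in C^\infty(\overline\Om)$, where $\varphi\equiv0$, or $\varphi\equiv\frac\pi2$, or $0<\varphi<\frac\pi2$ in $\Om$ (in $\overline\Om$ if $\gamma>0$). If $\Om$ is a ball, then $\varphi$ is radial and non-increasing.
\end{theoremA}

Sufficient conditions for the two constant alternatives are given in \cite[Theorem 1]{DMS}. Our first result, which is elementary, gives the exact conditions. For $\gamma>0$ let
\[
\lambda_\gamma=\min_{\|f\|_{L^2(\Om)}=1}\Big(\int_\Om|\nabla f|^2+\beta\int_\dOm f^2\Big),\qquad
\mu_\gamma=\max_{\|f\|_{L^2(\Om)}=1}\Big(\beta\int_\dOm f^2-\int_\Om|\nabla f|^2\Big).
\]
Constants are not Robin eigenfunctions, so $0<\lambda_\gamma<\beta|\dOm|/|\Om|<\mu_\gamma$. Let $\lambda_0$ be the first Dirichlet eigenvalue of $\Om$, and $\mu_0=+\infty$.

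\begin{theorem}\label{thm:phase}
The global minimizers of $\Ekg$ are $\pm\e_3$ if $\kappa^2\leqslant\lambda_\gamma$, are nonconstant if $\lambda_\gamma<\kappa^2<\mu_\gamma$, and are the constant unit vectors orthogonal to $\e_3$ if $\kappa^2\geqslant\mu_\gamma$.
\end{theorem}

A threshold of the same nature was found by Li and Yu \cite{LY} for the director angle in a slab.

Our second result identifies the ground states among all weak solutions. Write $\rho=(m_1^2+m_2^2)^{1/2}$. We call $\m$ \emph{vortex-free} if
\[
m_1+im_2=\rho e^{i\theta}
\]
for a measurable $\theta$ which, for each $\varepsilon>0$, agrees a.e.\ on $\{\rho>\varepsilon\}$ with some $\theta_\varepsilon\in H^1(\Om)$. Such a map may pass through both poles. For instance, $\m\in C^1(\overline\Om,\Sp^2)$ is vortex-free if $m_1+im_2$ has winding number zero along every loop on which it does not vanish. Every $H^1$ map with $m_1\geqslant0$ is also vortex-free.

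\begin{theorem}\label{thm:structure}
Let $N\geqslant1$ and $\kappa,\gamma\in[0,+\infty)$, and let $\m\in H^1(\Om,\Sp^2)$ be a critical point of $\Ekg$.
\begin{enumerate}[i)]
\item If $\m$ is vortex-free, then it is smooth in $\Om$ and takes values in a vertical great circle.
\item If $\m$ is vortex-free and stable, then it is smooth in $\overline\Om$ and takes values in a meridian.
\item The map $\m$ is a global minimizer if and only if it is stable and vortex-free and $m_3$ does not change sign on $\dOm$.
\end{enumerate}
\end{theorem}

The sign condition is automatic when $\gamma=0$. The closest earlier statement is \cite[Lemmas 4 and 5, Remark 4.1]{DMS}, which treats solutions with $m_1>0$ in $\Om$ if $\gamma=0$, and with $m_1,m_3>0$ in $\overline\Om$ if $\gamma>0$. The use of the azimuth $\theta$ is in the spirit of Solomon's work \cite{Sol} on smooth harmonic maps that omit a subsphere of codimension two.

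Our main result says that in a ball of dimension at least three no condition on vortices or signs is needed.

\begin{theorem}\label{thm:ball}
Let $\Om=B_R\subset\RR^N$ with $N\geqslant3$, and let $\kappa,\gamma\in[0,+\infty)$. Suppose that $\m$ is a local minimizer of $\Ekg$, or a stable critical point of class $C^\infty(\overline{B_R})$. Then $\m$ is a global minimizer. In particular, $\m$ is unique up to $\Og$, and
\[
\m(x)=\sigma\big(\sin\varphi(|x|),0,\cos\varphi(|x|)\big)
\]
for some $\sigma\in\Og$ and some smooth non-increasing $\varphi:[0,R]\to[0,\frac\pi2]$.
\end{theorem}

For scalar equations, radial symmetry of stable solutions follows from the positivity of the first eigenfunction, which is not available for the system \eqref{eq:EL}. Instead we deform every sphere $\partial B_r$ conformally, adapting the idea behind Xin's theorem \cite{Xin} that stable harmonic maps defined on $\Sp^n$, $n\geqslant3$, are constant. This gives radial symmetry if $N\geqslant4$. In the physical dimension $N=3$ the resulting inequality degenerates, and Xin's theorem itself is false on $\Sp^2$. We show that in this borderline case $\m$ solves the one-dimensional problem on almost every ray, and we conclude by a shooting argument.

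The last two theorems show that none of the assumptions of Theorem \ref{thm:ball} can be dropped.

\begin{theorem}\label{thm:vortex}
Let $\Om\subset\RR^N$ be any smooth bounded domain.
\begin{enumerate}[i)]
\item If $N=2$ and $\kappa>0$, there is $\gamma_0>0$ such that, for every $\gamma\in[0,\gamma_0)$, the energy $\Ekg$ has a local minimizer that is not vortex-free, and hence not a global minimizer. If $\Om$ is a disk, this local minimizer is not radial.
\item If $N\geqslant3$ and $\kappa^2>\lambda_0$, then $\mathcal E_{\kappa,0}$ has a stable critical point that is not a global minimizer.
\end{enumerate}
\end{theorem}

In a ball, the solution in ii) is neither smooth nor a local minimizer, by Theorem \ref{thm:ball}. The methods behind Theorem \ref{thm:vortex} are classical. Part i) combines the insertion of a bubble, due to Brezis and Coron \cite{BC} and Jost \cite{Jost} (see \cite{HL} for an energy with a potential), with the argument of Kohn and Sternberg \cite{KS}. Part ii) follows the relaxed energy method of \cite{BBC}, with a dipole as in \cite{Riv}.

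Let $h$ be the sum of the principal curvatures of $\dOm$, so that $h=(N-1)/R$ on $\partial B_R$.

\begin{theorem}\label{thm:curvature}
Let $N\geqslant1$, and suppose that some superlevel set $\{h>t\}\subset\dOm$ has at least $k\geqslant2$ connected components. Then there is $h_0\in\RR$ with the following property. For all small $\gamma>0$ and $\kappa^2=\gamma^{-4}+h_0\gamma^{-2}$, the energy $\Ekg$ has at least $2^{k-1}-1$ orbits of local minimizers that take values in a meridian and are not global minimizers.
\end{theorem}

The hypothesis holds for intervals and spherical shells. It also holds for every ellipsoid $\{Mx\cdot x<1\}$ with a single longest axis, however close to a ball. Indeed, there $h=(\operatorname{tr}M-M\n\cdot\n)(x\cdot\n)$, which is maximal exactly at the two ends of that axis. Moreover, none of the three conditions in Theorem \ref{thm:structure} iii) follows from the other two. This is shown by the constant $\e_3$ for $\kappa^2>\lambda_\gamma$, by Theorem \ref{thm:vortex} with $\gamma=0$, and by Theorem \ref{thm:curvature}.

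A similar contrast is known for scalar harmonic functions with a boundary reaction. Stable solutions are constant in balls \cite{Con}, but not in certain convex planar domains close to a disk \cite{CCK}. Theorem \ref{thm:curvature} rests on a different mechanism, the concentration of Robin eigenfunctions where the mean curvature is large (see \cite{HK,KP}). We do not decide whether, for $N\geqslant3$, balls are the only domains in which local minimizers are global for all $\kappa$ and $\gamma$. Oblate spheroids, for example, are covered by neither Theorem \ref{thm:ball} nor Theorem \ref{thm:curvature}.

\subsection{Outline}
Section \ref{sec:increment} contains a minimality criterion and the proof of Theorem \ref{thm:phase}. In Section \ref{sec:range} we prove Theorem \ref{thm:structure}, which we use in Section \ref{sec:ball} to prove Theorem \ref{thm:ball}. The stable states of Theorems \ref{thm:vortex} and \ref{thm:curvature} are constructed in Sections \ref{sec:vortex} and \ref{sec:curvature}.

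\section{Energy increments and constant states: Proof of Theorem \ref{thm:phase}}\label{sec:increment}

The following lemma is a form of the Hardy decomposition used in \cite{INSZ} and \cite[Section 4]{DMS}.

\begin{lemma}\label{lem:increment}
Let $\m$ be a critical point of $\Ekg$.
\begin{enumerate}[i)]
\item If $\vv\in Y^3$ and $|\m+\vv|=1$, then $\Ekg(\m+\vv)-\Ekg(\m)=Q(\vv)$. Hence $\m$ is a global minimizer if $a\geqslant0$ and $b\geqslant0$ on $Y$.
\item Let $\gamma>0$, $\m\in C^\infty(\overline\Om)$ and $f\in Y$. If $m_1>0$ in $\overline\Om$, then $a(f)=\int_\Om m_1^2|\nabla(f/m_1)|^2$. If $m_3>0$ in $\overline\Om$, then $b(f)=\int_\Om m_3^2|\nabla(f/m_3)|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding the squares and using \eqref{eq:EL}, we find that the increment in i) equals
\[
\int_\Om\big(|\nabla\vv|^2+\kappa^2v_3^2+2\Lambda\,\m\cdot\vv\big)-\beta\int_\dOm\big(v_3^2+2m_3^2\,\m\cdot\vv\big).
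\]
This is $Q(\vv)$, because $2\m\cdot\vv=-|\vv|^2$. When $\gamma=0$, it suffices by symmetry to compare $\m$ with maps that have the same trace. For ii), subtract $a(m_1,f^2/m_1)=0$ from $a(f)$, and $b(m_3,f^2/m_3)=0$ from $b(f)$.
\end{proof}

For $\vv\in Y^3$ with $\vv\cdot\m=0$ we use the variations
\begin{equation}\label{eq:outer}
\m_s=\frac{\m+s\vv}{\sqrt{1+s^2|\vv|^2}},\qquad s\in\RR.
\end{equation}
The vanishing of $\frac{\mathrm d}{\mathrm ds}\Ekg(\m_s)$ at $s=0$ for all such $\vv$ is equivalent to \eqref{eq:EL}. In that case Lemma \ref{lem:increment} gives $\Ekg(\m_s)=\Ekg(\m)+s^2Q(\vv)+o(s^2)$. This justifies \eqref{eq:stable} and shows that local minimizers are stable.

\begin{proof}[Proof of Theorem \ref{thm:phase}]
At $\m=\e_3$ we have
\[
a(f)=\int_\Om(|\nabla f|^2-\kappa^2f^2)+\beta\int_\dOm f^2,\qquad b(f)=\int_\Om|\nabla f|^2.
\]
If $\kappa^2\leqslant\lambda_\gamma$, both forms are nonnegative and $\e_3$ is a global minimizer. Otherwise $Q(f\e_1)<0$ for some $f\in Y$, and $\e_3$ is unstable. For $\gamma>0$, at $\m=\e_1$ we have $a(f)=\int_\Om|\nabla f|^2$, while $b(f)$ equals
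\begin{equation}\label{eq:q}
q(f):=\int_\Om(|\nabla f|^2+\kappa^2f^2)-\beta\int_\dOm f^2.
\end{equation}
In the same way, $\e_1$ is a global minimizer if $\kappa^2\geqslant\mu_\gamma$, and is unstable otherwise. Constants outside the orbits of $\e_1$ and $\e_3$ violate the boundary condition. Theorem A completes the proof.
\end{proof}

\section{Range of stable critical points: Proof of Theorem \ref{thm:structure}}\label{sec:range}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
The conditions in iii) are necessary by Theorem A. From now on $\m$ is a vortex-free critical point. We argue in four steps.

\smallskip\noindent\textit{Step 1. The current $j=m_1\nabla m_2-m_2\nabla m_1$ vanishes.}
Let $\zeta\in H^1\cap L^\infty(\Om)$. Then $\zeta m_1,\zeta m_2\in Y$, also when $\gamma=0$, and
\[
\int_\Om j\cdot\nabla\zeta=a(m_2,\zeta m_1)-a(m_1,\zeta m_2)=0.
\]
Take $\zeta=\chi(\rho/\varepsilon)\arctan\theta_\varepsilon$, where $\chi$ is smooth and non-decreasing, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. We have $j=\rho^2\nabla\theta_\varepsilon$ a.e.\ on $\{\rho>\varepsilon\}$, as well as $|j|\leqslant\rho|\nabla\m|$ and $|\nabla\rho|\leqslant|\nabla\m|$. Hence
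\[
\int_{\{\rho>2\varepsilon\}}\frac{|j|^2}{\rho^2(1+\theta^2)}\leqslant C\int_{\{\varepsilon<\rho<2\varepsilon\}}|\nabla\m|^2.
\]
The right-hand side tends to zero with $\varepsilon$, so $j=0$ a.e.

\smallskip\noindent\textit{Step 2. Proof of i).}
By Step 1, at a.e.\ point of $\{\rho>0\}$ the derivatives $\partial_k\m$ are orthogonal to both $\m$ and $\e_3\times\m$, so they are parallel to each other. They vanish a.e.\ on $\{\rho=0\}$. Thus the fields $J_k=\m\times\partial_k\m$ satisfy, in the sense of distributions,
\[
\partial_lJ_k-\partial_kJ_l=2\,\partial_l\m\times\partial_k\m=0,\qquad
\sum_k\partial_kJ_k=\kappa^2m_3\,\m\times\e_3.
\]
The first identity follows by mollification. The second is \eqref{eq:EL} tested with $\bxi\times\m$, where $\bxi\in C_c^\infty(\Om,\RR^3)$. Therefore $\Delta J_k=\kappa^2\partial_k(m_3\,\m\times\e_3)$, and $J_k\in W^{1,p}_{\rm loc}$ for all finite $p$. Since $\partial_k\m=J_k\times\m$, iteration gives $\m\in C^\infty(\Om)$.

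If $\rho\equiv0$, we are done. Otherwise $\rho>0$ on some ball, where $(m_1,m_2)/\rho$ is constant because $j=0$. After a rotation about $\e_3$ we have $m_2=0$ on this ball. Now $-\Delta m_2=\Lambda m_2$ with $\Lambda$ smooth, so $m_2\equiv0$ in $\Om$ by unique continuation \cite{Aro}.

\smallskip\noindent\textit{Step 3. Proof of ii).}
Let $\m$ also be stable. As $m_2=0$, we may take $\vv=f\e_2$ in \eqref{eq:stable}, so $a\geqslant0$ on $Y$. Since $a(|m_1|)=a(m_1)=0$, the Cauchy--Schwarz inequality gives $a(|m_1|,f)=0$ for all $f\in Y$. Thus $|m_1|$ is superharmonic, and $m_1$ vanishes either everywhere or nowhere in $\Om$. After a reflection, $m_1\geqslant0$. Then $\m=(\sin\varphi,0,\cos\varphi)$ with $\varphi\in H^1(\Om,[0,\pi])$, and \eqref{eq:EL} gives the weak form of
\begin{equation}\label{eq:phi}
-\Delta\varphi=\kappa^2\sin\varphi\cos\varphi\quad\text{in }\Om,\qquad
\partial_{\n}\varphi=-\beta\sin\varphi\cos\varphi\quad\text{on }\dOm.
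\end{equation}
For $\gamma=0$ the boundary condition is replaced by a constant Dirichlet datum. Standard elliptic regularity yields $\varphi\in C^\infty(\overline\Om)$.

\smallskip\noindent\textit{Step 4. Proof of iii).}
By Lemma \ref{lem:increment} it remains to prove $b\geqslant0$. If $\gamma=0$, then $b\geqslant a\geqslant0$. Let $\gamma>0$ and, after a reflection, $m_3\geqslant0$ on $\dOm$. Testing \eqref{eq:phi} with $(\varphi-\frac\pi2)_+\in H^1_0(\Om)$ gives $\int_\Om|\nabla(\varphi-\frac\pi2)_+|^2\leqslant0$. Hence $m_3\geqslant0$ in $\Om$. Moreover,
\[
-\Delta m_3=(\Lambda-\kappa^2)m_3\quad\text{in }\Om,\qquad\partial_{\n}m_3=\beta(1-m_3^2)m_3\quad\text{on }\dOm.
\]
By the strong maximum principle and the Hopf lemma, either $m_3>0$ in $\overline\Om$ or $m_3\equiv0$. In the first case $b\geqslant0$ by Lemma \ref{lem:increment} ii). In the second case $b\geqslant0$ by \eqref{eq:stable} with $\vv=f\e_3$.
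\end{proof}

\section{Local minimizers in a ball: Proof of Theorem \ref{thm:ball}}\label{sec:ball}

In this section $\Om=B_R$ and $N\geqslant3$. We write $x=r\omega$ with $\omega\in\Sp^{N-1}$, and split $|\nabla\uu|^2=|\partial_r\uu|^2+|\nabla_\tau\uu|^2$. The restriction of $\uu$ to a ray is denoted by $\uu^\omega(r)=\uu(r\omega)$. The energy of a ray is
\[
\mathcal R(\ww)=\int_0^R\big(|\ww'|^2+\kappa^2w_3^2\big)r^{N-1}\dd r+\beta R^{N-1}\big(1-w_3(R)^2\big),
\]
without the last term if $\gamma=0$.

\subsection{Conformal deformations of the spheres}
Let $\mathcal T$ be the space of fields $\bxi\in C^\infty(\overline{B_R},\RR^3)$ that vanish near the origin, and also near $\partial B_R$ if $\gamma=0$. For $\bxi\in\mathcal T$ put
\[
A(\bxi)=\int_{B_R}\Big(\partial_r\bxi\cdot(\m\times\partial_r\m)+\kappa^2m_3\,\bxi\cdot(\m\times\e_3)\Big)-\beta\int_{\partial B_R}m_3\,\bxi\cdot(\m\times\e_3).
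\]
If $\m_s$ is given by \eqref{eq:outer} with $\vv=\bxi\times\m$, then for every smooth $\eta=\eta(\omega)$
\begin{equation}\label{eq:A}
\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}\int_{\Sp^{N-1}}\eta(\omega)\,\mathcal R(\m_s^\omega)\dd\omega=2A(\eta\bxi).
\end{equation}

\begin{lemma}\label{lem:rays}
Under the assumptions of Theorem \ref{thm:ball}, $A(\bxi)=0$ for all $\bxi\in\mathcal T$.
\end{lemma}

\begin{proof}
For $p\in\RR^N$ with $|p|<1$ define
\[
P_p(\omega)=\frac{1-|p|^2}{|\omega-p|^2},\qquad\Phi_p(\omega)=P_p(\omega)(\omega-p)-p.
\]
The map $\Phi_p$ is a conformal diffeomorphism of $\Sp^{N-1}$ that multiplies lengths by $P_p$, and its inverse is $\Phi_{-p}$. Set $(T_p\uu)(r\omega)=\uu(r\Phi_{-p}(\omega))$. This is a bi-Lipschitz change of variables in $B_R$, and it preserves admissibility.

Fix $\bxi\in\mathcal T$, take $\m_s$ as above, and let $G(p,s)=\Ekg(T_p\m_s)$. Changing variables on each sphere gives
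\begin{equation}\label{eq:G}
G(p,s)=\int_{\Sp^{N-1}}P_p^{N-1}\,\mathcal R(\m_s^\omega)\dd\omega+\int_{B_R}P_p^{N-3}\,|\nabla_\tau\m_s|^2.
\end{equation}
In particular $G$ is smooth, even if $\m$ is only in $H^1$. We claim that
\begin{equation}\label{eq:hess}
\nabla G(0,0)=0,\qquad D^2G(0,0)\geqslant0.
\end{equation}

Suppose first that $\m$ is a local minimizer. As $p\to0$, the operators $T_p$ stay bounded on $H^1$ and converge to the identity on smooth maps, hence on all of $H^1$. Thus $T_p\m_s\to\m$ in $H^1$ as $(p,s)\to0$. So $G$ has a local minimum at the origin, and \eqref{eq:hess} follows.

Suppose next that $\m$ is smooth and stable. Then $(T_p\m_s)(r\omega)$ is smooth in $(p,s,r,\omega)$ up to $r=0$, where it does not depend on $\omega$. Hence $(p,s)\mapsto T_p\m_s$ is differentiable with values in $W^{1,\infty}(B_R)$. Its derivative $\dot\m$ at the origin in a direction $(p,s)$ lies in $Y^3$ and is orthogonal to $\m$. Lemma \ref{lem:increment} gives $G(tp,ts)-G(0,0)=t^2Q(\dot\m)+o(t^2)$ with $Q(\dot\m)\geqslant0$, and \eqref{eq:hess} follows again.

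For any exponent $\nu$,
\[
P_p^\nu=1+2\nu\,p\cdot\omega-2\nu|p|^2+2\nu(\nu+1)(p\cdot\omega)^2+O(|p|^3),
\]
so $\Delta_pP_p^\nu=4\nu(\nu+1-N)$ at $p=0$. From \eqref{eq:G} and \eqref{eq:hess} we get
\begin{equation}\label{eq:trace}
0\leqslant\Delta_pG(0,0)=-8(N-3)\int_{B_R}|\nabla_\tau\m|^2.
\end{equation}
If $N\geqslant4$, then $\nabla_\tau\m=0$, and so $2A(\bxi)=\partial_sG(0,0)=0$.

If $N=3$, then \eqref{eq:trace} says that the nonnegative numbers $\partial_{p_i}^2G(0,0)$ have sum zero. In a positive semidefinite matrix, a row with a zero diagonal entry vanishes. Hence $\partial_{p_i}\partial_sG(0,0)=0$. The last integral in \eqref{eq:G} is now independent of $p$, so by \eqref{eq:A} this means
\[
A(\omega_i\bxi)=0\qquad\text{for }i=1,2,3\text{ and every }\bxi\in\mathcal T.
\]
Since $\omega_i\bxi\in\mathcal T$, we may replace $\bxi$ with $\omega_i\bxi$. Summing over $i$ gives $A(\bxi)=0$.
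\end{proof}

\subsection{Radial profiles}
For $\alpha\in\RR$, let $\varphi_\alpha\in C[0,R]$ be the unique solution of the Volterra equation
\[
\varphi_\alpha(r)=\alpha-\kappa^2\int_0^r\!\!\int_0^s(t/s)^{N-1}\sin\varphi_\alpha(t)\cos\varphi_\alpha(t)\dd t\dd s.
\]
Thus $\varphi_\alpha(|x|)$ is the smooth radial solution of the first equation in \eqref{eq:phi} with value $\alpha$ at the origin. By the analytic implicit function theorem in $C[0,R]$, both $\varphi_\alpha$ and $\varphi_\alpha'$ are real analytic in $\alpha$. We have $\varphi_{\pi/2}\equiv\frac\pi2$, and the quantity $(\varphi_\alpha')^2+\kappa^2\sin^2\varphi_\alpha$ is non-increasing in $r$. Consequently
\begin{equation}\label{eq:bound}
|\varphi_\alpha|\leqslant\alpha\quad\text{on }[0,R]\qquad\text{for }0\leqslant\alpha\leqslant\tfrac\pi2.
\end{equation}
For these $\alpha$ the boundary condition reads $F(\alpha)=0$, where
\[
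F(\alpha)=\begin{cases}\varphi_\alpha'(R)+\beta\sin\varphi_\alpha(R)\cos\varphi_\alpha(R)&\text{if }\gamma>0,\\ \varphi_\alpha(R)&\text{if }\gamma=0.\end{cases}
\]

\begin{lemma}\label{lem:finite}
The set $Z=\{\alpha\in[0,\frac\pi2]:F(\alpha)=0\}$ is finite.
\end{lemma}

\begin{proof}
Otherwise $F\equiv0$ by analyticity. For $\gamma=0$ this contradicts $F(\frac\pi2)=\frac\pi2$. For $\gamma>0$, every map $(\sin\varphi_\alpha(|x|),0,\cos\varphi_\alpha(|x|))$ would be a critical point. If $\alpha<\frac\pi2$ is close to $\frac\pi2$, its first and third components are positive in $\overline{B_R}$, so it would be a global minimizer by Lemma \ref{lem:increment}. Different values of $\alpha$ give different orbits, which contradicts Theorem A.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
We argue in three steps.

\smallskip\noindent\textit{Step 1. Almost every ray carries a radial profile.}
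Apply Lemma \ref{lem:rays} to $\bxi=\eta(\omega)\bxi_0(r)$, with $\eta$ arbitrary and $\bxi_0$ in a countable dense family. We find that for a.e.\ $\omega$ the curve $\ww=\m^\omega$ satisfies $\mathcal R(\ww)<\infty$ and
\[
(r^{N-1}\ww\times\ww')'=\kappa^2r^{N-1}w_3\,\ww\times\e_3\qquad\text{in }(0,R).
\]
At $r=R$ it satisfies $\ww\times\ww'=\beta w_3\,\ww\times\e_3$ if $\gamma>0$, and $\ww=\pm\e_3$ if $\gamma=0$. By the equation, $r^{N-1}\ww\times\ww'$ has a limit as $r\to0$. This limit is zero, because
\[
\int_0^R|r^{N-1}\ww\times\ww'|^2\,r^{1-N}\dd r\leqslant\mathcal R(\ww)<\infty.
\]
Since $\ww'=(\ww\times\ww')\times\ww$, we obtain
\[
\ww'(r)=\kappa^2\Big(\int_0^r(t/r)^{N-1}w_3(t)\,\ww(t)\times\e_3\dd t\Big)\times\ww(r).
\]
Thus $\ww$ is Lipschitz on $[0,R]$, and by Gronwall's lemma it is determined by $\ww(0)$. The curves
\begin{equation}\label{eq:profile}
\sigma(\sin\varphi_\alpha,0,\cos\varphi_\alpha),\qquad\sigma\in\Og,\quad\alpha\in[0,\tfrac\pi2],
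\end{equation}
solve the same equation and realize every initial value. So $\m^\omega$ has the form \eqref{eq:profile}, with $\sigma$ and $\alpha$ depending on $\omega$. The condition at $r=R$ gives $\alpha\in Z$.

\smallskip\noindent\textit{Step 2. The component $m_3$ is radial and has one sign.}
For a.e.\ $r$, the function $\omega\mapsto m_3(r\omega)$ belongs to $H^1(\Sp^{N-1})$. It takes values in the set $\{\pm\cos\varphi_\alpha(r):\alpha\in Z\}$, which is finite by Lemma \ref{lem:finite}. It is therefore constant. By Fubini's theorem, the continuous function $m_3^\omega$ is the same for a.e.\ $\omega$, and so is its value at $r=0$. Hence there is a single $\alpha\in Z$ such that, after a reflection,
\[
m_3=\cos\varphi_\alpha(r),\qquad m_1+im_2=\sin\varphi_\alpha(r)\,g(\omega),\qquad|g|=1.
\]
By \eqref{eq:bound}, $m_3\geqslant0$.

\smallskip\noindent\textit{Step 3. The map $\m$ is vortex-free.}
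This is clear if $\alpha=0$. If $\alpha>0$, restriction to a small sphere shows that $g\in H^1(\Sp^{N-1},\Sp^1)$. As $N\geqslant3$, the map $g(x/|x|)$ belongs to $H^1(B_R,\Sp^1)$. Every map in this space has the form $e^{i\vartheta}$ with $\vartheta\in H^1(B_R)$, see \cite{BZ}. Put $\theta=\vartheta$ where $\sin\varphi_\alpha\geqslant0$, and $\theta=\vartheta+\pi$ elsewhere. We can then take $\theta_\varepsilon=\vartheta+L_\varepsilon(\sin\varphi_\alpha)$, where $L_\varepsilon$ is Lipschitz, equal to $\pi$ on $[-1,-\varepsilon]$ and to $0$ on $[\varepsilon,1]$.

Since $\m$ is stable, Theorem \ref{thm:structure} iii) shows that it is a global minimizer. The remaining assertions follow from Theorem A.
\end{proof}

\begin{remark}
In a disk, vortices are the only obstruction. Let $\m$ be stable and vortex-free, and let $\varphi$ be as in \eqref{eq:phi}. The angular derivative of $\varphi$ solves the linearization of \eqref{eq:phi}, so by stability it is either zero or a first eigenfunction. It has mean zero, and therefore vanishes. Thus $m_3$ is constant on the boundary, and $\m$ is a global minimizer.
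\end{remark}

\section{Stable states with vortices: Proof of Theorem \ref{thm:vortex}}\label{sec:vortex}

Let $N\geqslant2$, and write $x=(z,t)\in\mathbb C\times\RR^{N-2}$ with $z=x_1+ix_2$. For $N=2$ the variable $t$ is absent. Let $\mathcal M$ be the set of maps in $H^1(\Om,\Sp^2)$ with trace $\e_3$, extended by $\e_3$ outside $\Om$, and let $E_0=\min_{\mathcal M}\Ek$. For $\uu\in\mathcal M$ put
\[
\mathcal J(\uu)=2\int_\Om\uu\cdot(\partial_1\uu\times\partial_2\uu)=8\pi\int\deg\uu(\cdot,t)\dd t.
\]
We recall from \cite{BC} that the degree of a planar $H^1$ map that is constant outside a bounded set is an integer, and that it is continuous under strong $H^1$ convergence. The functionals
\begin{equation}\label{eq:lsc}
\Ek(\uu)\mp\mathcal J(\uu)=\int_\Om|\partial_1\uu\pm\uu\times\partial_2\uu|^2+|\nabla_t\uu|^2+\kappa^2u_3^2
\end{equation}
are nonnegative and weakly lower semicontinuous on $\mathcal M$.

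\begin{lemma}\label{lem:bubble}
Assume that $\kappa^2>\lambda_0$, or that $N=2$ and $\kappa>0$. In suitable Euclidean coordinates there is $\uu\in\mathcal M$ with $\Ek(\uu)-\mathcal J(\uu)<E_0$. If $N=2$, this map has degree one.
\end{lemma}

\begin{proof}
Let $\m^0=(\sin\varphi,0,\cos\varphi)$ be the minimizer in Theorem A for $\gamma=0$, and place the origin in $\Om$. Let $\mathsf R$ be the rotation about $\e_2$ that sends $\e_3$ to $\m^0(0)$, and set
\[
\Pi(w)=\mathsf R\,\frac{(2\operatorname{Re}w,\,2\operatorname{Im}w,\,1-|w|^2)}{1+|w|^2},\qquad w\in\mathbb C\cup\{\infty\}.
\]
Then $\m^0=\Pi(w_0)$ with $w_0=\tan\frac12(\varphi-\varphi(0))\in[-1,1]$. For $\uu=\Pi(w)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$ we have
\[
\Ek(\uu)-\mathcal J(\uu)=\int_\Om\frac{16|\bar\partial w|^2+4|\nabla_tw|^2}{(1+|w|^2)^2}+\kappa^2u_3^2.
\]
Given $\tau>0$ and small $0<\varepsilon<\ell$, let $\varrho(t)=\varepsilon(1-|t|/\ell)_+$, with $\varrho=\varepsilon$ if $N=2$. Define
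\[
w=w_0+\tau\Big(\frac{\varrho^2}z-\bar z\Big)\quad\text{in }\Sigma=\{|z|<\varrho(t)\},\qquad w=w_0\quad\text{elsewhere}.
\]
The map $\uu=\Pi(w)$ is locally Lipschitz off the set $\{z=0,\ |t|=\ell\}$, which has codimension three. It belongs to $\mathcal M$ by the bounds below. If $N=2$, it is Lipschitz and has degree one: the only preimage of $\Pi(\infty)$ is $z=0$, and there $1/w=z/(\tau\varepsilon^2)+O(|z|^2)$.

Suppose that $\kappa^2>\lambda_0$, so that $\varphi$ is nonconstant. Choose the coordinates so that $\nabla\varphi(0)$ is a positive multiple of the first coordinate vector, and take $\tau=\bar\partial w_0(0)>0$. Since $\mathcal J(\m^0)=0$ and $|\uu-\m^0|\leqslant2|w-w_0|$,
\begin{align*}
\Ek(\uu)-\mathcal J(\uu)-E_0\leqslant{}&\int_\Sigma\Big(16|\bar\partial w_0-\tau|^2+8|\nabla_tw_0|^2-\frac{16|\bar\partial w_0|^2}{(1+w_0^2)^2}\Big)\\
&+\int_\Sigma\frac{32\tau^2\varrho^2|\nabla\varrho|^2}{|z|^2(1+|w|^2)^2}+4\kappa^2\tau\int_\Sigma\frac{\varrho^2}{|z|}.
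\end{align*}
The first integrand equals $-16\tau^2$ at the origin. For a small fixed $\ell$, the first integral is therefore at most $-c\varepsilon^2$ with $c>0$. In the second integral we use $1+|w|^2\geqslant c\varrho^4/|z|^2$ for $|z|<\varrho^2$. Each slice then contributes at most $C\varepsilon^2\varrho^2|\log\varrho|$, and the integral is $O(\varepsilon^4|\log\varepsilon|)$. The third integral is $O(\varepsilon^3)$. The sum is negative for small $\varepsilon$. Note also that $\mathcal J(\uu)$ is finite, since each modified slice has degree one.

Suppose now that $N=2$ and $0<\kappa^2\leqslant\lambda_0$, so that $w_0=0$. Fix $\varepsilon$ and put $g=\varepsilon^2/z-\bar z$. Then
\[
\Ek(\uu)-\mathcal J(\uu)-E_0\leqslant\tau^2\Big(16\pi\varepsilon^2-4\kappa^2\int_\Sigma\frac{|g|^2}{(1+\tau^2|g|^2)^2}\Big).
\]
This is negative for small $\tau$, because $g\notin L^2(\Sigma)$.
\end{proof}

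\begin{proof}[Proof of Theorem \ref{thm:vortex} i)]
By Lemma \ref{lem:bubble},
\[
I:=\inf\{\Ek(\uu):\uu\in\mathcal M,\ \deg\uu=1\}<E_0+8\pi.
\]
Suppose that $\uu_n\rightharpoonup\uu$ in $\mathcal M$, with $\deg\uu_n=d$ and $\liminf\Ek(\uu_n)\leqslant I$. The lower semicontinuity of \eqref{eq:lsc} gives
\[
E_0+8\pi|d-\deg\uu|\leqslant\Ek(\uu)+8\pi|d-\deg\uu|\leqslant I,
\]
so $\deg\uu=d$. In particular $I$ is attained. Let $\mathcal K$ be the set of maps that attain it, and consider the $L^2$-compact set
\[
\mathcal S=\{\uu\in H^1(\Om,\Sp^2):\Ek(\uu)\leqslant I,\ u_3^2=1\text{ on }\dOm\}.
\]
An $H^{1/2}$ function with values $\pm1$ is constant on each component of $\dOm$, and $L^2$ convergence in $\mathcal S$ implies convergence of the traces. So $\mathcal S\cap\mathcal M$ is open and closed in $\mathcal S$. We have just seen that the degree is continuous on $\mathcal S\cap\mathcal M$. Hence $\mathcal K$ and $\mathcal S\setminus\mathcal K$ are compact, and their $L^2$-distance is a number $2\delta>0$.

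Let $\m^\gamma$ minimize $\Ekg$ among the admissible maps at $L^2$-distance at most $\delta$ from $\mathcal K$. Then $\Ekg(\m^\gamma)\leqslant I$. For $\gamma=0$ this map lies in $\mathcal S$, hence in $\mathcal K$. The same holds for every $L^2$ limit point of $\m^\gamma$ as $\gamma\to0$. Thus, for small $\gamma\geqslant0$, the distance constraint is strict and $\m^\gamma$ is a local minimizer.

Maps with values in a great circle form an $L^2$-closed set, and so do radial maps on a disk. Both sets are disjoint from $\mathcal K$, because the Jacobian of such maps vanishes. For small $\gamma$ the map $\m^\gamma$ therefore belongs to neither set. By Theorem \ref{thm:structure} i), it is not vortex-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vortex} ii)]
By Lemma \ref{lem:bubble} there is $\nu\in(0,1)$ with $\inf_{\mathcal M}(\Ek-\nu\mathcal J)<E_0$. The functional
\[
\Ek-\nu\mathcal J=(1-\nu)\Ek+\nu(\Ek-\mathcal J)
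\]
is coercive and weakly lower semicontinuous, so it has a minimizer $\m\in\mathcal M$. For any variation \eqref{eq:outer} and a.e.\ $t$, the slice $\m_s(\cdot,t)$ depends continuously on $s$ in $H^1$, so its degree is constant. Thus $\mathcal J(\m_s)=\mathcal J(\m)$, and $\Ek(\m_s)\geqslant\Ek(\m)$. Hence $\m$ is a stable critical point of $\mathcal E_{\kappa,0}$. Finally, $\nu\mathcal J(\m)>\Ek(\m)-E_0\geqslant0$, whereas $\mathcal J$ vanishes on global minimizers by Theorem A.
\end{proof}

\section{Mean curvature and metastability: Proof of Theorem \ref{thm:curvature}}\label{sec:curvature}

Split $\{h>t\}$ into $k$ disjoint, nonempty, relatively open sets $\Gamma_i$. Choose points $y_i\in\Gamma_i$ and a number $h_0$ with $t<h_0<\min_ih(y_i)$. The set $K=\{h\geqslant h_0\}$ is the disjoint union of the compact sets $K\cap\Gamma_i$. Fix open neighborhoods $O_i\subset\RR^N$ of these sets with disjoint closures.

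We take $\kappa^2=\beta^2+h_0\beta$ and let $\beta\to\infty$. Positive constants $c,C$ do not depend on $\beta$, and $O(\beta^{-\infty})$ means $O(\beta^{-n})$ for every $n$. The idea is that the vertical component of the ground state concentrates near $K$, so that its sign can be chosen independently in each $O_i$. We begin with two estimates for the form $q$ in \eqref{eq:q}.

\begin{lemma}\label{lem:robin}
\leavevmode
\begin{enumerate}[i)]
\item For each compact set $S\subset\overline\Om\setminus K$ there is $c>0$ such that, for large $\beta$, we have $q(f)\geqslant c\beta\int_\Om f^2$ for all $f\in H^1(\Om)$ supported in $S$.
\item Let $d=\operatorname{dist}(\cdot,\dOm)$. There are $\zeta_i\in C_c^\infty(O_i)$ such that $q(\zeta_ie^{-\beta d})\leqslant-c$ for large $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X$ is a smooth vector field on $\overline\Om$ with $X=\n$ on $\dOm$, the divergence theorem gives
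\[
q(f)=\int_\Om|\nabla f-\beta fX|^2+\beta\int_\Om\big[h_0-\operatorname{div}X+\beta(1-|X|^2)\big]f^2.
\]
For i), take $X=-\eta(d)\nabla d$, where $\eta$ is smooth and supported near $0$, with $\eta(0)=1$, $\eta'(0)=0$ and $0\leqslant\eta<1$ on $(0,\infty)$. On $\dOm$ we have $\operatorname{div}X=h$, so the bracket is at least $c$ near $S\cap\dOm$. On the rest of $S$ it tends uniformly to $+\infty$.

For ii), take $\zeta_i$ supported near $y_i$ with $\zeta_i(y_i)\neq0$, and $X=-\nabla d$ on its support. Then
\[
q(\zeta_ie^{-\beta d})=\int_\Om\big(|\nabla\zeta_i|^2+\beta(h_0+\Delta d)\zeta_i^2\big)e^{-2\beta d}\longrightarrow\frac12\int_\dOm(h_0-h)\zeta_i^2<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curvature}]
For large $\beta$ we have $\lambda_\gamma\leqslant\lambda_0<\kappa^2<\mu_\gamma$, the last inequality by Lemma \ref{lem:robin} ii). By Theorems A and \ref{thm:phase}, there is a global minimizer $\m=(\sin\varphi,0,\cos\varphi)$ with $0<\varphi<\frac\pi2$ in $\overline\Om$. The forms $a$ and $b$ below refer to this map, so that
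\begin{equation}\label{eq:qb}
q(f)=b(f)+\int_\Om\Lambda f^2-\beta\int_\dOm m_3^2f^2.
\end{equation}
We argue in five steps.

\smallskip\noindent\textit{Step 1. We have $|\nabla\m|\leqslant C\beta$ and $m_1\geqslant c$ in $\overline\Om$.}
After a dilation by $\beta$, problem \eqref{eq:phi} becomes
\[
-\Delta\psi=(1+h_0/\beta)\sin\psi\cos\psi,\qquad\partial_{\n}\psi=-\sin\psi\cos\psi,
\]
in domains with uniformly smooth boundaries. Since $\psi$ is bounded, local elliptic estimates bound it uniformly in $C^3$. This gives the gradient bound.

Suppose that $\min\varphi\to0$ along a sequence. As $\varphi$ is superharmonic, its minimum is attained on $\dOm$. Centering the dilations at minimum points, we obtain a superharmonic limit $\psi\geqslant0$ on a half-space, with $\psi(0)=\partial_{\n}\psi(0)=0$. By the Hopf lemma $\psi\equiv0$. On the other hand, $a\geqslant0$ by Lemma \ref{lem:increment}, so $\int|\nabla f|^2\geqslant\kappa^2\int f^2\cos^2\varphi$ for $f\in C_c^\infty(\Om)$. In the limit, $\int|\nabla f|^2\geqslant\int f^2$ for all test functions on the half-space, which is false.

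\smallskip\noindent\textit{Step 2. A lower bound for $m_3$ in each $O_i$.}
Use $b\geqslant0$ in \eqref{eq:qb} with $f=\zeta_ie^{-\beta d}$. This gives $\beta\int_\dOm m_3^2\zeta_i^2\geqslant c$, so $m_3\geqslant c\beta^{-1/2}$ at some point of $\dOm\cap\operatorname{supp}\zeta_i$. By Step 1, after decreasing $c$, there is a ball $D_i\subset\Om\cap O_i$ such that
\begin{equation}\label{eq:Di}
m_3^2\geqslant c\beta^{-1}\quad\text{in }D_i,\qquad|D_i|\geqslant c\beta^{-3N/2}.
\end{equation}

\smallskip\noindent\textit{Step 3. Decay of $m_3$ away from $K$.}
Let $\chi$ be smooth and $f=\chi m_3$. Lemma \ref{lem:increment} gives $b(f)=\int_\Om m_3^2|\nabla\chi|^2$. From $a(m_1,f^2/m_1)=0$ and $m_3^2=1-m_1^2$ we obtain
\begin{align*}
\int_\Om\Lambda f^2-\beta\int_\dOm m_3^2f^2
&=\int_\Om\Big(2\chi\frac{m_3^2}{m_1}\nabla\chi\cdot\nabla m_1-\chi^2(1+m_1^{-2})|\nabla m_1|^2\Big)\\
&\leqslant\int_\Om m_3^4|\nabla\chi|^2.
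\end{align*}
Hence $q(\chi m_3)\leqslant2\int_\Om m_3^2|\nabla\chi|^2$ by \eqref{eq:qb}. If $\chi$ vanishes near $K$, Lemma \ref{lem:robin} i) yields $\int_\Om\chi^2m_3^2\leqslant C\beta^{-1}\int_\Om m_3^2|\nabla\chi|^2$. Iterating with nested cutoff functions, we find
\begin{equation}\label{eq:decay}
\int_Sm_3^2=O(\beta^{-\infty})\qquad\text{for every compact }S\subset\overline\Om\setminus K.
\end{equation}

\smallskip\noindent\textit{Step 4. An energy barrier.}
Write any $\uu\in H^1(\Om,\Sp^2)$ as $\uu=(m_1U,m_3V)$, with $U$ valued in $\RR^2$. By Lemma \ref{lem:increment},
\begin{equation}\label{eq:excess}
\mathcal D(\uu):=\Ekg(\uu)-\Ekg(\m)=\int_\Om m_1^2|\nabla U|^2+m_3^2|\nabla V|^2.
\end{equation}
We claim that
\begin{equation}\label{eq:barrier}
\int_{D_i}V=0\ \text{ for some }i\quad\Longrightarrow\quad\mathcal D(\uu)\geqslant c\beta^{-2-3N/2}.
\end{equation}
Let $W=|U|^2-1$. The constraint $|\uu|=1$ reads $m_1^2W=m_3^2(1-V^2)$. By Step 1 we have $|U|\leqslant C$, hence $\int_\Om|\nabla W|^2\leqslant C\mathcal D(\uu)$, and also $W\leqslant Cm_3^2$. By \eqref{eq:decay}, the mean of $W$ over a fixed interior ball is bounded above by $O(\beta^{-\infty})$. The Poincar\'e inequality in $\Om$ now gives
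\[
\int_\Om W_+^2\leqslant C\mathcal D(\uu)+O(\beta^{-\infty}).
\]
If $V$ has mean zero in $D_i$, the Poincar\'e inequality in $D_i$ and \eqref{eq:Di} give $\int_{D_i}V^2\leqslant C\beta\mathcal D(\uu)$. Moreover, in $D_i$,
\[
1\leqslant V^2+C\beta W_+\leqslant V^2+\tfrac12+C\beta^2W_+^2.
\]
Integrating, we get $|D_i|\leqslant C\beta^2\mathcal D(\uu)+O(\beta^{-\infty})$. With \eqref{eq:Di}, this proves \eqref{eq:barrier}.

\smallskip\noindent\textit{Step 5. Construction of the local minimizers.}
For $\varsigma\in\{-1,1\}^k$ consider the weakly closed set
\[
\mathcal C_\varsigma=\Big\{\uu\in H^1(\Om,\Sp^2):\ \varsigma_i\int_{D_i}\frac{u_3}{m_3}\geqslant0\ \text{ for }i=1,\dots,k\Big\}.
\]
Fix a smooth $\chi:\RR^N\to[-1,1]$ with $\chi=\varsigma_i$ in $O_i$. The choice
\[
V=\chi,\qquad U=\Big(\sqrt{1+(1-\chi^2)m_3^2/m_1^2},\ 0\Big)
\]
defines an element of $\mathcal C_\varsigma$. Here $\nabla U$ and $\nabla V$ vanish in $\bigcup_iO_i$. Elsewhere $|\nabla V|\leqslant C$ and, by Step 1, $|\nabla U|\leqslant C\beta m_3$. From \eqref{eq:decay} and \eqref{eq:excess} we conclude that $\min_{\mathcal C_\varsigma}\mathcal D=O(\beta^{-\infty})$.

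Let $\uu^\varsigma$ attain this minimum. Replacing $\uu$ with $((u_1^2+u_2^2)^{1/2},0,u_3)$ preserves $\mathcal C_\varsigma$ and does not increase the energy, so we may assume that $\uu^\varsigma$ takes values in a meridian. For large $\beta$, \eqref{eq:barrier} shows that $\uu^\varsigma$ satisfies all $k$ constraints strictly. It is therefore a local minimizer.

The group $\Og$ acts on the third component only by a global sign, so $\uu^\varsigma$ and $\uu^{\varsigma'}$ lie in different orbits unless $\varsigma'=\pm\varsigma$. If $\varsigma$ is not constant, then $u_3^\varsigma$ changes sign, and $\uu^\varsigma$ is not a global minimizer by Theorem A. This gives the required $2^{k-1}-1$ orbits.
\end{proof}

\end{document}
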